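\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ms}{\mathfrak{S}}
\newcommand{\altdes}{\mathrm{altdes}}
\newcommand{\altmaj}{\mathrm{altmaj}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Two-sided alternating descent polynomials]{Positivity of two-sided alternating\\ descent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Ma, Wang and Wang proved that the $\gamma$-vector of the alternating Eulerian polynomial alternates in sign. They conjectured a refinement for the joint distribution of the alternating descents of a permutation and of its inverse. We prove this conjecture for all $n$ and show that only three of the refined coefficients vanish. We also determine all the coefficients, uniformly, up to a factor $1+O(1/n)$. The proof combines a generating function for the two-sided polynomials with interlacing properties of its terms. Finally, we establish the divisibility half of the $q$-$\gamma$ conjecture of the same authors.
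\end{abstract}

\maketitle

\section{Introduction}

Let $\ms_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$. For a word $w=w_1\cdots w_n$ of positive integers, put $D(w)=\{i:w_i>w_{i+1}\}$, and let $\widehat D(w)$ be the symmetric difference of $D(w)$ and the set of even numbers in $[n-1]$. The elements of $\widehat D(w)$ are the \emph{alternating descents} of $w$, and $\altdes(w)$ denotes their number. Chebikin~\cite{Che} introduced this statistic on permutations and showed that the \emph{alternating Eulerian polynomials} $\hA_n(t)=\sum_{\pi\in\ms_n}t^{\altdes(\pi)}$ satisfy
\begin{equation}\label{eq:che}
\frac1{1-t}+\sum_{n\ge1}\frac{t\hA_n(t)}{(1-t)^{n+1}}\frac{v^n}{n!}=\frac{1}{1-t(\sec v+\tan v)}.
\end{equation}
In particular, $\hA_n(0)$ is the \emph{Euler number} $E_n$, where $\sum_nE_nv^n/n!=\sec v+\tan v$.

Lin, Ma, Wang and Wang~\cite[Theorem~1.1]{LMWW} proved that $\hA_n(t)$ is unimodal and that
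\begin{equation}\label{eq:one}
\hA_n(t)=\sum_{i}\hg_{n,i}\,(-t)^i(1+t)^{n-1-2i}
\end{equation}
with nonnegative integers $\hg_{n,i}$, which they expressed through Simsun permutations. Since then, Ma, Fang, Mansour and Yeh~\cite{MFMY} have found a type $B$ analog of~\eqref{eq:one}, and Pan and Qian~\cite{PQ} have given a direct interpretation of its coefficients. Recently Wang and Zheng~\cite{WZ} strengthened the unimodality to log-concavity, settling the first of three conjectures in~\cite[Section~5]{LMWW} that extend this theorem.

The other two conjectures refine~\eqref{eq:one} by a second statistic. Our main subject is the one about the \emph{two-sided alternating Eulerian polynomials}
$$
\tA_n(s,t):=\sum_{\pi\in\ms_n}s^{\altdes(\pi^{-1})}t^{\altdes(\pi)}.
$$
It was modelled on Gessel's conjecture for ordinary descents, which Lin~\cite{Lin} proved by a recurrence. It was checked in~\cite{LMWW} for $n\le10$, and we know of no later progress on it.

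\subsection{Main results}
Throughout the paper we write
$$
X=1+st,\qquad Y=s+t,\qquad Z=-st.
$$
Our first result confirms~\cite[Conjecture~5.3]{LMWW} and identifies the vanishing coefficients.

\begin{theorem}\label{main:1}
For every $n\ge1$,
\begin{equation}\label{eq:two}
\tA_n(s,t)=\sum_{\substack{i,j\ge0\\ j+2i\le n-1}}\hg_{n,i,j}\,Z^iX^jY^{n-1-j-2i},
\end{equation}
where the $\hg_{n,i,j}$ are nonnegative integers. All of them are positive except $\hg_{2,0,0}$, $\hg_{3,0,1}$ and $\hg_{4,0,2}$.
\end{theorem}

Setting $s=1$ gives $\hg_{n,i}=\sum_j\hg_{n,i,j}$, so Theorem~\ref{main:1} contains the positivity in~\eqref{eq:one}.

If the two statistics were independent, then $\tA_n(s,t)$ would equal
$$
\frac{\hA_n(s)\hA_n(t)}{n!}=\sum_{\substack{i,j\ge0\\ j+2i\le n-1}}\gamma^*_{n,i,j}\,Z^iX^jY^{n-1-j-2i}.
$$
Our second result says that this prediction is asymptotically correct for every coefficient, the extreme ones included.

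\begin{theorem}\label{main:2}
The numbers $\gamma^*_{n,i,j}$ are positive. For $n\ge11$ and all $i,j\ge0$ with $j+2i\le n-1$,
$$
\left|\frac{\hg_{n,i,j}}{\gamma^*_{n,i,j}}-1\right|<\frac{12}{n+1}.
$$
\end{theorem}

The order $1/n$ is best possible (Remark~\ref{rem:sharp}). Both theorems rest on a generating function for $\tA_n(s,t)$, which was also asked for in~\cite{LMWW}. Define $P_{a,b}(t)$ for $a+b\ge1$ by
\begin{equation}\label{eq:W}
W:=\frac{\cos v+t\sin v-te^{-u}}{(1+t^2)\cos v-2t\cosh u}
=\frac1{1-t}+\sum_{a+b\ge1}\frac{tP_{a,b}(t)}{(1-t)^{a+b+1}}\frac{u^av^b}{a!\,b!}.
\end{equation}
At $u=0$ this reduces to~\eqref{eq:che}, so $P_{0,b}=\hA_b$.

\begin{theorem}\label{main:3}
Let $L_0(z)=\frac12\log\frac1{1-z^2}$ and $L_1(z)=\frac12\log\frac{1+z}{1-z}$. Then
$$
\sum_{n\ge1}\frac{\tA_n(s,t)\,z^n}{(1-s)^n(1-t)^n}
=\sum_{a+b\ge1}\frac{P_{a,b}(s)P_{a,b}(t)}{(1-s)^{a+b}(1-t)^{a+b}}\,\frac{L_0(z)^aL_1(z)^b}{a!\,b!}.
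$$
\end{theorem}

The case $s=t=0$ is Stanley's count of doubly alternating permutations~\cite[Theorem~3.1]{St}. Our derivation follows his use of the work of Foulkes. See~\cite{GZ} for the same method applied to other two-sided statistics.

The paper is organized as follows. Theorem~\ref{main:3} is proved in Section~\ref{sec:gf}. In Section~\ref{sec:zeros} we locate the zeros of $P_{a,b}$ relative to those of $\hA_b$. In Section~\ref{sec:pos} we deduce that one term of Theorem~\ref{main:3} dominates all the others coefficientwise, which gives Theorems~\ref{main:1} and~\ref{main:2}. This step uses two finite evaluations of explicit formulas, recorded in Tables~\ref{tab:tau} and~\ref{tab:gamma}. Section~\ref{sec:final} treats the divisibility half of the remaining conjecture of~\cite[Section~5]{LMWW}.

\section{A generating function}\label{sec:gf}

We use the notation of~\cite[Chapter~7]{EC2} for symmetric functions. For $S\subseteq[n-1]$, the ribbon Schur function $r_S$ is the sum of $x_{w_1}\cdots x_{w_n}$ over the words $w$ of length $n$ with $D(w)=S$. By a theorem of Foulkes~\cite[Corollary~7.23.8]{EC2}, $\langle r_S,r_T\rangle$ counts the $\pi\in\ms_n$ with $D(\pi^{-1})=S$ and $D(\pi)=T$. Therefore
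\begin{equation}\label{eq:scalar}
\tA_n(s,t)=\langle R_n(s),R_n(t)\rangle,\quad\text{where}\quad R_n(t):=\sum_{w}t^{\altdes(w)}x_{w_1}\cdots x_{w_n}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{main:3}}]
Put
$$
u=\frac{p_2}{2}-\frac{p_4}{4}+\frac{p_6}{6}-\cdots,\qquad v=p_1-\frac{p_3}{3}+\frac{p_5}{5}-\cdots,
$$
so that $\sum_k\ii^kh_k=e^{-u+\ii v}$. By a formula of Carlitz~\cite{Car}, the words $w_1\le w_2>w_3\le\cdots$ of even and of odd length have the generating functions
$$
\frac1{1-h_2+h_4-\cdots}=e^{u}\sec v\qquad\text{and}\qquad\frac{h_1-h_3+h_5-\cdots}{1-h_2+h_4-\cdots}=\tan v.
$$
The involution $\omega$ complements the descent set of a ribbon, fixes $v$ and sends $u$ to $-u$. So for the words $w_1>w_2\le w_3>\cdots$ the corresponding series are $e^{-u}\sec v$ and $\tan v$.

Now cut a word $w$ of length $n\ge1$ into $N$ possibly empty factors, making at least one cut at each alternating descent. If each such cutting has weight $t^N$, their total weight is $t^{1+\altdes(w)}/(1-t)^{n+1}$. A factor is of the first kind above if an even number of letters precede it, and of the second kind otherwise. Tracking this parity gives
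$$
\frac1{1-t}+\sum_{n\ge1}\frac{tR_n(t)}{(1-t)^{n+1}}
=\sum_{N\ge0}t^N\begin{pmatrix}1&0\end{pmatrix}
\begin{pmatrix}e^u\sec v&\tan v\\ \tan v&e^{-u}\sec v\end{pmatrix}^{\!N}
\begin{pmatrix}1\\1\end{pmatrix}.
$$
The matrix has determinant $1$ and trace $2\cosh u\sec v$, so the right side equals $W$.

We have $u^av^b/(a!\,b!)=\sum_\mu\pm p_\mu/z_\mu$, summed over the partitions $\mu$ with $a$ even parts and $b$ odd parts. Hence for such a partition $\mu$ of $n$, the coefficient of $p_\mu/z_\mu$ in $R_n(t)$ is $\pm(1-t)^{n-a-b}P_{a,b}(t)$, with a sign that depends only on $\mu$. The sum of $1/z_\mu$ over these partitions of $n$ is
$$
c_n(a,b):=[z^n]\,\frac{L_0(z)^aL_1(z)^b}{a!\,b!}.
$$
Since $(1-s)(1-t)=X-Y$, we obtain from~\eqref{eq:scalar} that
\begin{equation}\label{eq:sum}
\tA_n(s,t)=\sum_{a,b}c_n(a,b)\,(X-Y)^{n-a-b}P_{a,b}(s)P_{a,b}(t).
\end{equation}
This is the assertion.
\end{proof}

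\section{Interlacing properties}\label{sec:zeros}

For real $\rho$, let
$$
\phi_\rho(t)=\frac{(1+t)^2+\rho(1-t)^2}{4}.
$$
For $\ell\ge1$, put $M_\ell=\lfloor(\ell-1)/2\rfloor$. We say that a polynomial $P$ has \emph{order} $\ell$ and \emph{parameters} $\rho_1,\ldots,\rho_{M_\ell}$ if
$$
P(t)=P(1)\Bigl(\frac{1+t}2\Bigr)^{\ell-1-2M_\ell}\prod_{i=1}^{M_\ell}\phi_{\rho_i}(t).
$$
A real-rooted polynomial $g$ \emph{interlaces} a real-rooted polynomial $f$ if $\deg f=\deg g+1$ and their zeros weakly alternate.

\subsection{The zeros of $\hA_n$}
The factorization below is due to Ma and Yeh~\cite{MY}. We also need to compare the indices $n$ and $n+2$, so we include the argument.

\begin{lemma}\label{lem:A}
The polynomial $\hA_n$ has order $n$ and parameters $1>\rho_{n,1}>\cdots>\rho_{n,M_n}>0$. Their product is
$$
\beta_n=\begin{cases}E_n/n!&\text{if $n$ is odd,}\\ E_{n+1}/n!&\text{if $n$ is even.}\end{cases}
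$$
Set $\rho_{n,i}=1$ for $i\le0$ and $\rho_{n,i}=0$ for $i>M_n$. Also set $\rho_{0,i}=\rho_{2,i}$ and $\beta_0=1$. Then for all $n\ge0$ and $i\in\mathbb Z$,
\begin{equation}\label{eq:inter}
\rho_{n+2,i+1}\le\rho_{n,i}\le\rho_{n+2,i}.
\end{equation}
\end{lemma}

\begin{proof}
Define $J_n$ by $J_n(\tan\theta)=\frac{d^n}{d\theta^n}\tan\theta$, so that $J_{n+1}(\xi)=(1+\xi^2)J_n'(\xi)$. Ma and Yeh~\cite{MY} showed that
\begin{equation}\label{eq:MY}
2^n(1+t^2)\hA_n(t)=(1-t)^{n+1}J_n\Bigl(\frac{1+t}{1-t}\Bigr).
\end{equation}
Write $J_n(\ii\eta)=\ii^{n-1}(1-\eta^2)T_n(\eta)$. Then $T_1=1$ and $T_{n+1}=\mathcal LT_n$, where $\mathcal LT=((\eta^2-1)T)'$. So $T_n$ is even or odd, with leading term $n!\,\eta^{n-1}$. By Rolle's theorem, $\mathcal L$ raises the number of distinct zeros in $(-1,1)$ of a nonzero polynomial by at least one. Thus $T_n$ has $n-1$ distinct zeros there. Let the $\rho_{n,i}$ be the squares of the positive ones. The factorization of $\hA_n$ follows from~\eqref{eq:MY}. The value of $\beta_n$ follows from $J_n(0)=E_n$ for odd $n$ and $J_n'(0)=E_{n+1}$ for even $n$.

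Let $n\ge1$ and let $\lambda,\mu$ be real and not both zero. The polynomial
$$
\lambda T_n+\mu T_{n+2}=\mathcal L^{n-1}(\lambda T_1+\mu T_3)
$$
has at least $n-1$ distinct zeros in $(-1,1)$, and by parity at least $M_n$ of them are positive. Remove a factor $\eta$ if $n$ is even. What remains is a polynomial in $\eta^2$ of degree at most $M_n+1$ with at least $M_n$ real zeros, so it is real-rooted. By Obreschkoff's theorem (see~\cite[Theorem~7]{Bra}), the zeros of two real polynomials alternate if all their real linear combinations are real-rooted. This gives~\eqref{eq:inter} for $n\ge1$, and the case $n=0$ is trivial.
\end{proof}

For odd $n$ one has the classical formula $\beta_n=2(2/\pi)^{n+1}\sum_{k\ge0}(2k+1)^{-n-1}$. By the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{eq:beta}
3=\frac{\beta_1}{\beta_3}\ge\frac52=\frac{\beta_3}{\beta_5}\ge\frac{\beta_5}{\beta_7}\ge\cdots.
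\end{equation}
For even $n\ge0$ we have $\beta_n=(n+1)\beta_{n+1}$.

\subsection{The zeros of $P_{a,b}$}
Let $\mathcal E$ be the linear map sending $\binom Nk$ to $y^k$. Equivalently, for a polynomial $f$,
\begin{equation}\label{eq:E}
(\mathcal Ef)(y)=(1-x)\sum_{N\ge0}f(N)x^N,\qquad x=\frac y{1+y}.
\end{equation}
The \emph{diamond product} is defined by $\mathcal Ef\diamond\mathcal Eg=\mathcal E(fg)$. We use the following results of Wagner~\cite{Wag} and Br\"and\'en~\cite[Theorem~12]{Bra}.

\begin{theorem}[Wagner, Br\"and\'en]\label{thm:WB}
Suppose that all zeros of $h$ lie in $[-1,0]$.
\begin{enumerate}
\item If all zeros of $f$ lie in $[-1,0]$, then so do all zeros of $f\diamond h$.
\item If $g$ interlaces $f$, then $g\diamond h$ interlaces $f\diamond h$.
\end{enumerate}
\end{theorem}

From now on, we write $\ell=a+b$, $a'=\lfloor a/2\rfloor$ and $b'=\lfloor b/2\rfloor$.

\begin{lemma}\label{lem:P}
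If $a$ and $b$ are both odd, then $P_{a,b}=0$. Otherwise $P_{a,b}$ has order $\ell$ and real parameters, and
$$
P_{a,b}(1)=a!\,b!\binom{a'+b'}{a'}.
$$
If the parameters are numbered so that $|\rho_1|\ge|\rho_2|\ge\cdots$, then $|\rho_i|\le\rho_{b,i-a}$ for all $i$.
\end{lemma}

\begin{proof}
Put $y=2t/(1-t)^2$, so that $\phi_\rho(t)=\frac14(1-t)^2(1+2y+\rho)$. We can rewrite~\eqref{eq:W} as
$$
W=\frac1{1+t^2}+\frac t{(1-t)^2}\cdot\frac{\frac{1-t^2}{1+t^2}\cosh u+\sinh u+\sin v}{(1+y)\cos v-y\cosh u}.
$$
The denominator is even in $u$ and in $v$, which settles the case where $a$ and $b$ are odd. In the other cases, let
$$
U_{a,b}(y)=\partial_u^a\partial_v^b\,\frac{e^u+\sin v}{(1+y)\cos v-y\cosh u}\bigg|_{u=v=0}.
$$
Then
$$
P_{a,b}(t)=\begin{cases}(1-t)^{\ell-1}U_{a,b}(y)&\text{if $\ell$ is odd,}\\
(1+t)(1-t)^{\ell-2}U_{a,b}(y)/(1+y)&\text{if $\ell$ is even.}\end{cases}
$$
Since $\cosh u-\cos v=(u^2+v^2)/2+\cdots$, the function $U_{a,b}$ is a polynomial with leading term $a!\,b!\binom{a'+b'}{a'}(y/2)^{a'+b'}$. It vanishes at $y=-1$ when $\ell$ is even and positive. This gives the value $P_{a,b}(1)$. It also shows that the parameters of $P_{a,b}$ are the numbers $-1-2y$, where $y$ runs over the zeros of $U_{a,b}$, with one zero $y=-1$ omitted if $\ell$ is even. In particular, by Lemma~\ref{lem:A}, all zeros of $U_{0,b}$ lie in $[-1,0]$.

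With $x$ as in~\eqref{eq:E}, we have
$$
\frac1{(1+y)\cos v-y\cosh u}=(1-x)\sum_{N\ge0}x^N\frac{\cosh^Nu}{\cos^{N+1}v},
$$
and the variables $u$ and $v$ separate in each term. Hence $U_{a,b}=F\diamond U_{0,b}$, where
$$
F(y)=\partial_u^a\,\frac{\alpha(u)}{1+y-y\cosh u}\bigg|_{u=0},\qquad
\alpha(u)=\begin{cases}e^u&\text{if $b$ is even,}\\1&\text{if $b$ is odd.}\end{cases}
$$
The substitutions $u\mapsto\ii v$ and $y\mapsto-1-y$ turn $1+y-y\cosh u$ into $(1+y)\cos v-y$. It follows that $F(y)=\pm U_{0,a}(-1-y)$, except when $a>0$ and $b$ are both even, in which case there is an additional factor $(1+y)/y$. So $F$ has degree $a'$ and all its zeros lie in $[-1,0]$. By Theorem~\ref{thm:WB}(1), the parameters of $P_{a,b}$ lie in $[-1,1]$. This proves the last claim for $i\le a$.

Now let $i>a$ and $\delta=\rho_{b,i-a}$. For a real-rooted $U$, let $\nu(U)$ be the number of its zeros outside the interval $\{y:|1+2y|\le\delta\}$. If $g$ interlaces $f$, then $f$ has at most one zero fewer than $g$ in this interval, so $\nu(f)\le\nu(g)+2$. Build up $F$ from the constant $1$, one linear factor at a time. Theorem~\ref{thm:WB}(2) yields
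$$
\nu(U_{a,b})\le\nu(U_{0,b})+2a'.
$$
Here $\nu(U_{0,b})\le i-a-1$ if $b$ is odd, and $\nu(U_{0,b})\le i-a$ if $b$ is even. If $b$ is odd, then $2a'=a$. If $b$ is even, then either $2a'=a-1$, or $2a'=a$ and a zero $y=-1$ is omitted. In all cases at most $i-1$ parameters of $P_{a,b}$ exceed $\delta$ in absolute value, so $|\rho_i|\le\delta$.
\end{proof}

\section{Positivity properties}\label{sec:pos}

\subsection{Comparison of coefficients}
Give $X,Y,Z$ the degrees $1,1,2$. The functions $Y/X$ and $Z/X^2$ of $s$ and $t$ are algebraically independent. So a homogeneous polynomial in $X,Y,Z$ of given degree is determined by the function of $s,t$ that it defines. For two such polynomials of the same degree, write $F\preceq G$ if $G-F$ has nonnegative coefficients. Let $|F|$ be obtained from $F$ by taking absolute values of the coefficients, so that $|FG|\preceq|F|\,|G|$.

Put $\sigma=(X+Y)/4=\frac{1+s}2\cdot\frac{1+t}2$. A direct computation gives
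\begin{equation}\label{eq:Q}
Q_\rho:=\phi_\rho(s)\phi_\rho(t)=\frac{(1+\rho)^2}{16}(X^2+Y^2)+\frac{1-\rho^2}{8}XY+\rho Z,
\end{equation}
and in particular $Q_0=\sigma^2$. By Lemma~\ref{lem:P}, each term of~\eqref{eq:sum} is homogeneous of degree $n-1$, so the expansion~\eqref{eq:two} exists. The term with $(a,b)=(0,n)$ is $n!\,\Pi_n$, where
$$
\Pi_n:=\frac{\hA_n(s)\hA_n(t)}{n!^2}=\sigma^{n-1-2M_n}\prod_{i=1}^{M_n}Q_{\rho_{n,i}}.
$$
For $0<\rho<1$, all four monomials of degree two have positive coefficients in $Q_\rho$. Hence all $\gamma^*_{n,i,j}$ are positive.

\begin{lemma}\label{lem:Q}
The following inequalities hold.
\begin{enumerate}
\item $|Q_\rho|\preceq Q_{|\rho|}$ for $-1\le\rho\le1$.
\item $\sigma Q_\lambda\preceq\sigma Q_\mu$ for $0\le\lambda\le\mu\le1$.
\item $Q_\mu\preceq(\mu/\rho)Q_\rho$ for $0<\rho\le\mu\le1$.
\item $Q_0\preceq Q_\rho/(1-\rho^2)$ for $0\le\rho<1$.
\end{enumerate}
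\end{lemma}

\begin{proof}
Parts (1) and (4) can be read off from~\eqref{eq:Q}. Part (3) holds because the coefficients of $Q_\rho/\rho$ are nonincreasing on $(0,1]$. Part (2) holds because the coefficients of
$$
64\sigma Q_\rho=(1+\rho)^2(X^3+Y^3)+(3+2\rho-\rho^2)(X^2Y+XY^2)+16\rho Z(X+Y)
$$
are increasing on $[0,1]$.
\end{proof}

The next proposition bounds each of the other terms of~\eqref{eq:sum} by a multiple of $\Pi_n$.

\begin{proposition}\label{pro:comp}
Let $n\ge5$ and $n=b+2a+2d$, where $a,b,d\ge0$, $1\le\ell<n$ and $ab$ is even. Then
$$
\bigl|(X-Y)^{n-\ell}P_{a,b}(s)P_{a,b}(t)\bigr|\preceq\frac{36}{35}\,4^{n-\ell}P_{a,b}(1)^2\,\frac{\beta_{n-2a}}{\beta_n}\,\Pi_n.
$$
\end{proposition}

\begin{proof}
Write $M=M_n$. Let $\lambda_1\ge\cdots\ge\lambda_M$ be the absolute values of the parameters of $P_{a,b}$, followed by $M-M_\ell$ zeros. We have $|(X-Y)^{n-\ell}|=(4\sigma)^{n-\ell}$ and $\sigma^2=Q_0$. By Lemma~\ref{lem:Q}(1), the left side is therefore at most
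$$
4^{n-\ell}P_{a,b}(1)^2\,\sigma^{n-1-2M}\prod_{i=1}^MQ_{\lambda_i}.
$$
Put $\mu_i=\rho_{n-2a,i-a}$. Lemma~\ref{lem:P} and repeated use of~\eqref{eq:inter} give
$$
\lambda_i\le\rho_{b,i-a}\le\mu_i,\qquad \rho_{n,i}\le\mu_i,\qquad\prod_{i=1}^M\frac{\mu_i}{\rho_{n,i}}=\frac{\beta_{n-2a}}{\beta_n}.
$$
As long as a factor $\sigma$ is present, Lemma~\ref{lem:Q}(2) and (3) allow us to replace $Q_{\lambda_i}$ first by $Q_{\mu_i}$ and then by $(\mu_i/\rho_{n,i})Q_{\rho_{n,i}}$. If $n$ is even, then $\sigma^{n-1-2M}=\sigma$, and we are done.

If $n$ is odd, then $\lambda_M=0$ because $\ell<n$. So $Q_{\lambda_M}=\sigma^2$ supplies the required factor while we make the replacements for $i<M$. From $T_5=120\eta^4-120\eta^2+16$ and~\eqref{eq:inter} we get $\rho_{n,M}\le\rho_{5,2}<1/6$. Hence $Q_0\preceq\frac{36}{35}Q_{\rho_{n,M}}$ by Lemma~\ref{lem:Q}(4). Since $\mu_M/\rho_{n,M}\ge1$, the proof is complete.
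\end{proof}

\subsection{Summing the error terms}
Comparing ratios of consecutive coefficients shows that, coefficientwise in $z$,
$$
\frac{2L_0(z)}{z^2}=\sum_{k\ge0}\frac{z^{2k}}{k+1}\le(1-z^2)^{-1/2},\qquad
\frac{L_1(z)}{z}=\sum_{k\ge0}\frac{z^{2k}}{2k+1}\le(1-z^2)^{-1/3}.
$$
Thus $c_n(a,b)$ vanishes unless $n=b+2a+2d$ for an integer $d\ge0$, and in that case
$$
c_n(a,b)\le\frac1{2^a\,a!\,b!}\binom{\theta+d-1}{d},\qquad\text{where }\theta=\frac a2+\frac b3.
$$
Call a pair $(a,d)\ne(0,0)$ of nonnegative integers \emph{admissible} for $n$ if $b=n-2a-2d\ge0$, $a+b\ge1$ and $ab$ is even. For such a pair, define
\begin{equation}\label{eq:tau}
\tau_n(a,d)=\binom{\theta+d-1}{d}\,\frac{a!\,b!}{n!}\binom{a'+b'}{a'}^{2}\,2^a\,16^d\,\frac{\beta_{n-2a}}{\beta_n}.
\end{equation}
By~\eqref{eq:sum}, Lemma~\ref{lem:P} and Proposition~\ref{pro:comp}, for $n\ge5$ we have
\begin{equation}\label{eq:error}
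\bigl|\tA_n(s,t)-n!\,\Pi_n\bigr|\preceq\frac{36}{35}\Bigl(\sum_{(a,d)}\tau_n(a,d)\Bigr)\,n!\,\Pi_n,
\end{equation}
where the sum is over the admissible pairs.

\begin{lemma}\label{lem:sum}
For $n\ge11$, we have $(n+1)\sum_{(a,d)}\tau_n(a,d)<35/3$.
\end{lemma}

\begin{proof}
The pair $(0,1)$ contributes $\frac{16(n+1)(n-2)}{3n(n-1)}<\frac{16}3$. Let $\Sigma_n$ be the contribution of all other pairs. It suffices to prove that $\Sigma_n<6$.

\smallskip\noindent\emph{Step 1: the initial values.} Table~\ref{tab:tau} lists the terms~\eqref{eq:tau} for $n=11$ and $n=12$. The Euler numbers needed are $E_1,E_3,\ldots,E_{13}=1$, $2$, $16$, $272$, $7936$, $353792$, $22368256$. The entries add up to $396$ and $418$, respectively. So $\Sigma_{11}$ and $\Sigma_{12}$ are both less than $5.5$.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$n$&$a$&$d=0$&$d=1$&$d=2$&$d=3$&$d=4$&$d=5$\\\hline
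11&0&&&126&34&10&4\\
&2&99&57&23&9&&\\
&4&20&14&&&&\\\hline
12&0&&&106&25&7&2\\
&1&32&18&8&3&2&3\\
&2&71&39&16&7&5&\\
&3&10&8&6&8&&\\
&4&10&9&9&&&\\
&5&4&7&&&&\\
&6&3&&&&&\\\hline
\end{tabular}
\medskip
\caption{$\lceil1000\,\tau_n(a,d)\rceil$ for the admissible pairs $(a,d)\ne(0,1)$}\label{tab:tau}
\end{table}

\smallskip\noindent\emph{Step 2: existing terms decrease.} Let $(a,d)\ne(0,1)$ be admissible for $n\ge11$. We claim that
$$
\mathcal R:=\frac{(n+3)\tau_{n+2}(a,d)}{(n+1)\tau_n(a,d)}\le1.
$$
If $(a,d)=(1,0)$, then $n$ is even and $(n+1)\tau_n=\frac2n\beta_{n-1}/\beta_{n+1}$, so the claim follows from~\eqref{eq:beta}.

In general, passing from $n$ to $n+2$ increases $b$ by $2$. The first binomial coefficient in~\eqref{eq:tau} is then multiplied by
$$
\prod_{i=0}^{d-1}\Bigl(1+\frac2{3\theta+3i}\Bigr)\le\prod_{i=0}^{d-1}\Bigl(1+\frac2{\ell+2i}\Bigr)=\frac{n-a}{\ell}.
$$
By~\eqref{eq:beta}, the quotient $\beta_{n-2a}/\beta_n$ is multiplied by at most $1$ if $n$ is odd. If $n$ is even, it is multiplied by at most
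$$
\frac{(n-2a+3)(n+1)}{(n-2a+1)(n+3)}\le\frac{(b+3)(n+1)}{(b+1)(n+3)}.
$$
Collecting the factors, we get $\mathcal R\le\frac{(n-a)B}{\ell(n+1)(n+2)}$, where
$$
B=\frac{(n+3)(b+2)}{(n+1)(b+1)}(\ell+1)^2\quad(n\text{ odd}),\qquad B=\frac{b+3}{b+2}(\ell+2)^2\quad(n\text{ even}).
$$
In both cases $B\le(\ell+3)(\ell+2+a/2)$. Moreover, $(n+1)(n+2)\ge(n-a)(n+a+3)$. Writing $r=n-\ell=a+2d$, we see that $\mathcal R\le1$ provided that
\begin{equation}\label{eq:need}
2+\frac{6}{\ell}+\frac{3a}{2\ell}\le r+\frac a2.
\end{equation}
Recall that $r+\ell\ge11$. If $r\ge3$ and $\ell\ge3$, then $2+6/\ell\le r$ and~\eqref{eq:need} holds. If $\ell\le2$, then the left side of~\eqref{eq:need} is at most $3.5+6/\ell\le11-\ell\le r$. The only remaining pair is $(a,d)=(2,0)$, for which~\eqref{eq:need} says that $\ell\ge9$. This proves the claim.

\smallskip\noindent\emph{Step 3: new terms are small.} Let $n\ge13$ and $h=\lfloor n/2\rfloor$. The pairs admissible for $n$ but not for $n-2$ are those with $b\le1$, together with the pair having $a=0$ and $b=2$ when $n$ is even.

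Suppose that $b\le1$. Then $a+d=h$ and $\theta\le(a+1)/2$, so $a!\binom{\theta+d-1}d\le h!/(2\,d!)$ for $d\ge1$. Put $\kappa_0=6/5$ and $\kappa_d=1/2$ for $d\ge1$. Using~\eqref{eq:beta}, we obtain
$$
(n+1)\tau_n(a,d)\le\kappa_d\,\frac{5^hh!}{n!}\,\frac{(16/5)^d}{d!}\cdot
\begin{cases}n+1&\text{if $n$ is odd,}\\2d+1&\text{if $n$ is even.}\end{cases}
$$
For even $n$, the pair with $a=0$ and $b=2$ contributes at most $2(n+1)16^{h-1}/n!$. This is less than the bound above for $d=h$, which is not otherwise used.

Sum over $d$, using $e^{16/5}<24.54$. The new terms contribute at most $13(n+1)5^hh!/n!$ for odd $n$, and at most $92\cdot5^hh!/n!$ for even $n$. The first bound is below $0.33$ at $n=13$ and shrinks by a factor of at least $5$ when $n$ increases by $2$. The second is below $0.416$ at $n=14$ and shrinks by a factor of at least $6$. So for either parity, the new terms for all $n\ge13$ add up to less than $1/2$.

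The three steps give $\Sigma_n<5.5+0.5=6$ for every $n\ge11$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main:2}}]
The $\gamma^*_{n,i,j}$ are the coefficients of $n!\,\Pi_n$, and we have seen that they are positive. The estimate follows from~\eqref{eq:error} and Lemma~\ref{lem:sum}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main:1}}]
Setting $s=0$ in~\eqref{eq:two} shows that the $\hg_{n,0,j}$ are integers. Subtracting these terms, dividing by $Z$ and repeating shows that all $\hg_{n,i,j}$ are integers. For $n\ge11$ they are positive by Theorem~\ref{main:2}. For $n\le10$ they are obtained by expanding~\eqref{eq:sum}, and they are listed in Table~\ref{tab:gamma}. The table agrees with the nonnegativity reported for this range in~\cite{LMWW}.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{|c|l|}\hline
$n$&$(\hg_{n,i,n-1-2i},\ldots,\hg_{n,i,0})$ for $i=0,1,\ldots$\\\hline
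1&(1)\\\hline
2&(1, 0)\\\hline
3&(1, 0, 1), (2)\\\hline
4&(2, 0, 2, 1), (5, 3)\\\hline
5&(3, 2, 6, 2, 3), (14, 10, 14), (16)\\\hline
6&(8, 6, 19, 12, 10, 6), (48, 45, 57, 38), (76, 60)\\\hline
7&(19, 28, 61, 56, 61, 28, 19), (152, 208, 318, 208, 152), (380, 368, 380), (272)\\\hline
8&(64, 106, 250, 270, 302, 221, 116, 56), (619, 952, 1646, 1509, 1016, 546),\\
&(1995, 2533, 2741, 1755), (2120, 1848)\\\hline
9&(213, 466, 1048, 1406, 1670, 1406, 1048, 466, 213),\\
&(2436, 4816, 8818, 9666, 8818, 4816, 2436),\\
&(9878, 16266, 22688, 16266, 9878), (16116, 17944, 16116), (7936)\\\hline
10&(880, 2126, 5134, 7536, 9785, 9506, 7678, 4912, 2148, 816),\\
&(11574, 25228, 51310, 63881, 65267, 49348, 25498, 10730),\\
&(56301, 105086, 168504, 162406, 106967, 52072),\\
&(119382, 174142, 180482, 109930), (92416, 84480)\\\hline
\end{tabular}
\medskip
\caption{The coefficients $\hg_{n,i,j}$ for $n\le10$}\label{tab:gamma}
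\end{table}

\begin{remark}\label{rem:sharp}
We have $\hg_{n,0,n-1}=\tA_n(0,0)$ and $\gamma^*_{n,0,n-1}=E_n^2/n!$. At $s=t=0$ every term of~\eqref{eq:sum} is nonnegative. Keeping only $(a,b)=(0,n)$ and $(0,n-2)$ gives
$$
\frac{\hg_{n,0,n-1}}{\gamma^*_{n,0,n-1}}\ge1+\frac{n(n-1)(n-2)}{3}\,\frac{E_{n-2}^2}{E_n^2}=1+\frac{\pi^4/48+o(1)}{n}.
$$
So the bound in Theorem~\ref{main:2} is optimal up to the constant.
\end{remark}

\section{Concluding remarks}\label{sec:final}

\subsection{Divisibility of the $q$-$\gamma$-coefficients}
Let $\altmaj(\pi)$ be the sum of the elements of $\widehat D(\pi)$. It is shown in~\cite[Section~5.2]{LMWW} that
\begin{equation}\label{eq:q}
\sum_{\pi\in\ms_n}t^{\altdes(\pi)}q^{\altmaj(\pi)}=\sum_{k=0}^{M_n}\hg_{n,k}(q)\,q^{\binom{k+1}2}(-t)^k\prod_{i=k+1}^{n-1-k}(1+tq^i)
\end{equation}
with $\hg_{n,k}(q)\in\mathbb Z[q]$. Conjecture~5.2 of that paper asserts that $\hg_{n,k}(q)$ has nonnegative coefficients and is divisible by $(1+q)^k$. The second assertion has a short proof.

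\begin{proposition}
For $0\le k\le M_n$, the polynomial $\hg_{n,k}(q)$ is divisible by $(1+q)^k$.
\end{proposition}

\begin{proof}
Encode $\widehat D(\pi)$ as a word of length $n-1$ in noncommuting letters $\mathbf a,\mathbf b$, with $\mathbf b$ at the alternating descents. Chebikin~\cite{Che} showed that the sum of these words over $\ms_n$ is a polynomial in $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$. To obtain the left side of~\eqref{eq:q}, replace $\mathbf c$ in position $i$ by $1+tq^i$, and $\mathbf d$ in positions $i,i+1$ by $tq^i(1+q)$.

Now set $t=-q^{-k}$ and consider orders of vanishing at $q=-1$. Each $\mathbf d$ vanishes there. Successive letters $\mathbf c$ occupy positions of opposite parity, so every second $\mathbf c$ vanishes as well. Hence the left side of~\eqref{eq:q} has order at least $M_n$.

On the right side, the product in the term of index $l$ becomes $\prod_{i=l+1}^{n-1-l}(1-q^{i-k})$. It is zero for $l<k$. It has order exactly $M_n-k$ for $l=k$, and order at least $M_n-l$ for $l>k$. By downward induction on $k$, every term with $l>k$ has order at least $M_n$. So the term with $l=k$ does too, and $\hg_{n,k}(q)$ has order at least $k$.
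\end{proof}

We have not proved that $\hg_{n,k}(q)$ has nonnegative coefficients, and that half of the conjecture remains open.

\subsection{Two further questions}
Our proof of Theorem~\ref{main:1} does not say what the numbers $\hg_{n,i,j}$ count. A combinatorial interpretation refining that of~\cite{PQ} would be welcome.

Table~\ref{tab:gamma} also shows that for odd $n\le9$ the polynomial $\tA_n(s,t)$ has nonnegative coefficients even as a polynomial in $X^2+Y^2$, $XY$ and $Z$. Is this true for all odd $n$?

\begin{thebibliography}{99}

\bibitem{Bra} P.~Br\"and\'en, On operators on polynomials preserving real-rootedness and the Neggers--Stanley conjecture, \emph{J. Algebraic Combin.} 20 (2004), 119--130; arXiv:math/0303147.

\bibitem{Car} L.~Carlitz, Enumeration of up-down sequences, \emph{Discrete Math.} 4 (1973), 273--286.

\bibitem{Che} D.~Chebikin, Variations on descents and inversions in permutations, \emph{Electron. J. Combin.} 15 (2008), \#R132.

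\bibitem{GZ} I.~M.~Gessel and Y.~Zhuang, Two-sided permutation statistics via symmetric functions, arXiv:2306.15785.

\bibitem{Lin} Z.~Lin, Proof of Gessel's $\gamma$-positivity conjecture, \emph{Electron. J. Combin.} 23(3) (2016), \#P3.15.

\bibitem{LMWW} Z.~Lin, S.-M.~Ma, D.~G.~L.~Wang and L.~Wang, Positivity and divisibility of alternating descent polynomials, arXiv:2011.02685.

\bibitem{MFMY} S.-M.~Ma, Q.~Fang, T.~Mansour and Y.-N.~Yeh, Alternating Eulerian polynomials and left peak polynomials, arXiv:2104.09374.

\bibitem{MY} S.-M.~Ma and Y.-N.~Yeh, Derivative polynomials and enumeration of permutations by their alternating descents, arXiv:1504.02372.

\bibitem{PQ} Q.~Pan and C.~Qian, On the cd-index for alternating descents, \emph{Electron. J. Combin.} 31(4) (2024), \#P4.29.

\bibitem{EC2} R.~P.~Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{St} R.~P.~Stanley, Alternating permutations and symmetric functions, \emph{J. Combin. Theory Ser. A} 114 (2007), 436--460.

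\bibitem{Wag} D.~G.~Wagner, Total positivity of Hadamard products, \emph{J. Math. Anal. Appl.} 163 (1992), 459--483.

\bibitem{WZ} L.~Wang and S.~Zheng, Log-concavity for alternating Eulerian polynomials, arXiv:2611.23292.

\end{thebibliography}

\end{document}
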